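\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\epsilon{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Herm}{\mathbb{H}}
\newcommand{\DDC}{D^2_{\C}}
\newcommand{\DDR}{D^2_{\R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\dual}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\dist}{dist}
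\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\real}{Re}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\|#1\right\|}

\title{The singular set of solutions to concave homogeneous complex Hessian equations, with application to the $k$-Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We identify the singular set of H\"older continuous viscosity solutions to $F(\DDC u)=f>0$, where $F$ is a symmetric homogeneous polynomial of the eigenvalues with a concave root. It is exactly the set where $u$ touches the largest admissible function with the same boundary values. This is a Pogorelov theorem that uses neither divergence structure nor convexity of $u$, and it covers the complex $k$-Monge-Amp\`ere equation. For that equation we show that a nonempty singular set has dimension at least $2k$, which is sharp. We also show that, for $2\le k\le n-1$, the singular set can have dimension greater than $2n-1$ and unique continuation fails.
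\end{abstract}

\noindent\textbf{Keywords.} degenerate elliptic equations, interior regularity, singular set, $k$-plurisubharmonic functions

\vspace{0.2cm}
\noindent\textbf{AMS Subject Classifications.} 35J70, 32W20, 35B65

\section{Introduction and main results}

This article is about the points where a weak solution to a complex degenerate elliptic equation
\begin{equation}\label{equ}
F(\DDC u)=f>0
\end{equation}
fails to be smooth. Here $\DDC u$ is the complex Hessian of $u$.

For the real Monge-Amp\`ere equation these points are well understood. By Pogorelov's interior estimate \cite{Pog78} and Caffarelli's localization theorem \cite{Caf90}, a solution is smooth wherever it is strictly convex, and its singularities propagate to the boundary. Mooney \cite{Moo15} proved that the singular set has zero measure in codimension one, and deduced unique continuation. Pogorelov's estimate was extended to real $k$-Hessian equations in \cite{CW01}, and to the real $k$-Monge-Amp\`ere equation in \cite{Din23}.

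The proofs of these estimates do not carry over to the complex case. For a long time, local results there assumed much regularity in advance. A $W^{2,p}_{\loc}$ solution with smooth $f$ is smooth if $p>n(n-1)$ for the complex Monge-Amp\`ere equation \cite{BD11}, and if $p>n(k-1)$ for the complex $k$-Hessian equation \cite{DK14}. Abja and Olive \cite{AO21} proved the same for $p>n\max\{d-1,1\}$ and a large class of concave operators, homogeneous of degree $d$. Their main example is the $k$-Monge-Amp\`ere equation, or $\MA_k$-equation,
\begin{equation}\label{MAk}
\MA_k(\lambda)=\prod_{1\le i_1<\dots<i_k\le n}(\lambda_{i_1}+\dots+\lambda_{i_k})=f,
\end{equation}
where $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\DDC u$. It is the equation attached to $k$-plurisubharmonic functions \cite{HL09}, and the case $k=n-1$ arises in Hermitian geometry \cite{TW17}.

Much has been obtained very recently for the two classical operators. For the complex Monge-Amp\`ere equation, the endpoint $p=n(n-1)$ is treated in \cite{WWZ26}, and $C^{1,\beta}$ solutions with $\beta>1-2/n$ in \cite{DHHLSZ26}. Interior second order estimates for this equation are proved in \cite{CHS26,HS26}, see also \cite{New26}. For $k$-Hessian equations, regularity is characterized in \cite{JLZ26} by the rate of convergence of the radial averages of $u$. These operators have a divergence structure and a potential theory built on it. The operator $\MA_k$ has no integral comparison principle when $1<k<n$ \cite{Din22}, and we know of no Pogorelov-type theorem for \eqref{MAk} in this range.

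Our aim is to prove such a theorem for all the Hessian operators of \cite[Section 3]{AO21}. We assume only that $u$ is H\"older continuous, with any exponent, and we obtain an exact description of its singular set. The proof replaces the divergence structure by unitary invariance. We then show that the conclusions of Mooney's theorem are false for \eqref{MAk}.

The operators and the results are described in Section \ref{sect main}. The general results are proved in Section \ref{sect proofs}. Examples are listed in Section \ref{sect examples}, and Section \ref{sect MAk} is devoted to the $\MA_k$-equation.

\subsection{General notations}

\begin{itemize}
\item $\Omega\subset\C^n$ is open, $n\ge2$, and $B_r(z)$ is the open ball of center $z$ and radius $r$, with $B_r=B_r(0)$. The $j$-dimensional Hausdorff measure is $\mathcal H^j$.

\item $\Herm^n$ is the space of Hermitian matrices, $\norm{A}$ is the operator norm, and $\lambda(A)\in\R^n$ is the vector of eigenvalues. We set $\Gamma_n=\{\min_i\lambda_i>0\}$ and $\Gamma_1=\{\sum_i\lambda_i>0\}$. Vectors are columns, and $^*$ is the conjugate transpose.

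\item We write $\DDC u=(u_{i\bar j})$, $\Delta u=\sum_j u_{j\bar j}$ and $\nabla u=(u_{\bar j})_j$. For a matrix $T$ and a vector $\xi$ we set
$$L_Tu=\sum_{i,j}T_{ij}u_{i\bar j},\qquad \partial_\xi u=\sum_i\xi_iu_i,\qquad \abs{\xi}_T^2=\xi^*T\xi .$$

\item $C$ is a large positive constant that may change from line to line.
\end{itemize}

\subsection{Main results}\label{sect main}

Let $F=\hat F\circ\lambda$ and $\cone=\lambda^{-1}(\Gamma)$. Our standing assumptions are the hypotheses of \cite[Proposition 3.1]{AO21}:
\begin{enumerate}[(a)]
\item\label{hyp dom} \textbf{Domain:} $\Gamma\subset\R^n$ is an open symmetric convex cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$ and $\partial\Gamma\cap\partial\Gamma_1=\{0\}$.
\item \textbf{Homogeneity:} $\hat F$ is a symmetric polynomial, homogeneous of degree $d\ge2$.
\item \textbf{Positivity:} $\hat F>0$ in $\Gamma$ and $\hat F=0$ on $\partial\Gamma$.
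\item \textbf{Concavity:} $\hat F^{1/d}$ is concave in $\Gamma$.
\item\label{hyp det} \textbf{Comparison with determinant:} $(\lambda_1\cdots\lambda_n)^{1/n}\le C\hat F(\lambda)^{1/d}$ in $\Gamma_n$.
\end{enumerate}
Assumption \ref{hyp det} is used only to quote \cite{AO21}. We always suppose that $f\in C^{1,1}_{\loc}(\Omega)$ and $f>0$.

A \emph{solution} to \eqref{equ} means a continuous viscosity solution. That is, if $\varphi\in C^2$ touches $u$ from above at a point, then $\DDC\varphi\in\cone$ and $F(\DDC\varphi)\ge f$ there. If $\varphi$ touches $u$ from below, then $\DDC\varphi\notin\cone$ or $F(\DDC\varphi)\le f$ there.

A locally integrable subharmonic function is \emph{admissible} if the complex Hessians of its mollifications lie in $\overline\cone$. The \emph{singular set} $\Sigma(u)$ is the set of points of $\Omega$ that have no neighborhood in which $\Delta u\in L^\infty$. It is closed in $\Omega$.

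Our first result is a maximum principle on this set.

\begin{theorem}\label{main thm}
Let $u\in C^{0,\alpha}_{\loc}(\Omega)$, $0<\alpha\le1$, be a solution to \eqref{equ}. For every compact set $K\subset\Omega$ and every function $w$ admissible near $K$, we have
\begin{equation}\label{max pp}
\sup_{\Sigma(u)\cap K}(w-u)=\sup_{\Sigma(u)\cap\partial K}(w-u),
\end{equation}
with the convention $\sup\emptyset=-\infty$. If $f\in C^\infty(\Omega)$, then $u\in C^\infty(\Omega\setminus\Sigma(u))$.
\end{theorem}

This determines $\Sigma(u)$. For an open set $D\subset\subset\Omega$, let
$$\hat u_D=\sup\Big\{w \text{ admissible in } D \ \Big|\ \limsup_{z\to\partial D}(w-u)\le0\Big\}.$$

\begin{corollary}\label{cor contact}
Let $u$ be as in Theorem \ref{main thm}.
\begin{enumerate}[(i)]
\item\label{c1} For every open $D\subset\subset\Omega$, we have $\Sigma(u)\cap D=\{u=\hat u_D\}$.
\item\label{c2} If $\Omega$ is bounded and $u\to0$ at $\partial\Omega$, then $\Sigma(u)=\emptyset$. No regularity or convexity of $\partial\Omega$ is needed.
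\item\label{c3} Assume moreover that $f=1$, that $\Omega\subset B_1$, and that $u$, extended by $0$, satisfies $\norm{u}_{C^{0,\alpha}(\C^n)}\le M$. Then, for every $\delta>0$,
$$\norm{\DDR u}\le C(F,\alpha,M,\delta)\quad\text{in }\{u\le-\delta\},$$
where $\DDR u$ is the real Hessian.
\end{enumerate}
\end{corollary}

It also follows that singular sets cannot be small. Let $m$ be the least dimension of the kernel of a nonnegative matrix that does not belong to $\cone$. For $\MA_k$ we have $m=k$.

\begin{corollary}\label{cor size}
Let $u$ be as in Theorem \ref{main thm}. If $\mathcal H^{2m}(\Sigma(u))=0$, then $\Sigma(u)=\emptyset$.
\end{corollary}

For $\MA_k$ this is sharp, because the example in \cite[Section 4.3]{AO21} is singular exactly along $\C^k\times\{0\}$. Our second theorem shows that much larger singular sets occur.

\begin{theorem}\label{thm example}
Let $2\le k\le n-1$ and $b=\binom{n-1}{k-1}$. Consider the equation $\MA_k(\lambda(\DDC u))=1$ in $B_1$.
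\begin{enumerate}[(i)]
\item\label{e1} It has a Lipschitz solution whose singular set has Hausdorff dimension at least
$$2n-\frac{2}{b+1}>2n-1.$$
\item\label{e2} It has two distinct Lipschitz solutions $u_1\le u_2$ that coincide in a half ball.
\end{enumerate}
\end{theorem}

Thus both unique continuation and the strong comparison principle fail for this equation.

\begin{remark}
H\"older continuity is a hypothesis of Theorem \ref{main thm}, and we say nothing about merely continuous solutions. We also prove no upper bound for the size of $\Sigma(u)$. In particular, we do not know whether the dimension in Theorem \ref{thm example} is the largest possible.
\end{remark}

\section{Proofs of the main results}\label{sect proofs}

As in \cite{BT76,BD11,AO21}, we compare $u$ with its averages. We let the radius of averaging depend on the point. This idea comes from Kiselman's minimum principle \cite{Kis78} and Demailly's regularization \cite{Dem94}, and it was used for H\"older estimates in \cite{DDGHKZ14}.

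For plurisubharmonic functions, that method rests on invariance under holomorphic maps, which is not available here. We use rotations instead. The resulting error is controlled by a variance, which plays the part of the gradient term in the test functions of \cite{CW01,HMW10}.

Throughout, $G=F^{1/d}$ and $g=f^{1/d}$.

\subsection{Preliminaries}

\paragraph{Known facts.}
By \cite[Proposition 3.1]{AO21} and its proof, $\cone$ is convex, $F$ is a polynomial on $\Herm^n$, and $G$ is concave in $\cone$. Moreover, $F$ is uniformly elliptic on each set $\{A\in\cone \mid \Trace A<R,\ F(A)>1/R\}$.

By \cite[Corollary 1.2]{AO21}, if $f$ is smooth, $u\in W^{2,p}_{\loc}$ for some $p>n(d-1)$, and $\DDC u\in\cone$ and \eqref{equ} hold almost everywhere, then $u$ is smooth. Outside $\Sigma(u)$ a solution belongs to $W^{2,p}_{\loc}$ for all $p<\infty$. It is therefore twice differentiable almost everywhere in that set, and it satisfies the equation at such points. This proves the last statement of Theorem \ref{main thm}.

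\paragraph{Three algebraic inequalities.}

\begin{lemma}\label{lem alg}
There exists $C$ such that, for every $A\in\cone$,
\begin{enumerate}[(i)]
\item\label{a1} $\norm A\le C\Trace A$,
\item\label{a2} $\Trace A\le CF(\Id+A)$,
\item\label{a3} $A-C^{-1}F(A)\norm A^{1-d}\Id\in\cone$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \ref{a1} follows from \ref{hyp dom} by compactness.

The polynomial $P(t)=F(\Id+tA)$ has degree at most $d$. It is positive and nondecreasing on $[0,1]$, because $G$ is superadditive. Since all norms on polynomials of degree at most $d$ are equivalent, $P'(0)\le CP(1)$. By symmetry and homogeneity, $P'(0)=\frac dnF(\Id)\Trace A$. This gives \ref{a2}.

Finally, let $e>0$ be the first number such that $A-e\Id\in\partial\cone$. Then $e\le\norm A$, and so $F(A)=F(A)-F(A-e\Id)\le Ce\norm A^{d-1}$. This gives \ref{a3}.
\end{proof}

\paragraph{Linearized operators.}
Let
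$$\dual=\Big\{T\in\Herm^n\ \Big|\ \sum_{i,j}T_{ij}A_{ij}\ge G(A)\quad\forall A\in\cone\Big\}.$$
This set is invariant under unitary conjugation. For $T\in\dual$ we always write $\tau=\Trace T$. We have $T\ge0$ and $\tau\ge G(\Id)>0$. For $A\in\Herm^n$ and $a>0$,
\begin{equation}\label{sep}
A\notin\cone\ \text{ or }\ G(A)\le a\qquad\Longrightarrow\qquad \sum_{i,j}T_{ij}A_{ij}\le a\ \text{ for some }T\in\dual .
\end{equation}
Indeed, there is $t\ge0$ such that $A+t\Id\in\cone$ and $G(A+t\Id)=a$. By concavity and Euler's identity, the derivative of $G$ at $A+t\Id$ is a suitable $T$.

Let $u$ be a solution. By \eqref{sep},
\begin{equation}\label{super}
\varphi \text{ touches $u$ from below at } z\quad\Longrightarrow\quad L_T\varphi(z)\le g(z)\ \text{ for some }T\in\dual .
\end{equation}
On the other hand, for every $T\in\dual$,
\begin{equation}\label{sub}
L_Tu\ge g
\end{equation}
in the viscosity sense. For a linear operator with constant coefficients, this is equivalent to the same inequality between distributions \cite{Ish95}.

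It follows from \eqref{sep} and \eqref{sub} that $u$ is admissible. By Lemma \ref{lem alg}\ref{a1}, the $u_{i\bar j}$ are measures and $\abs{u_{i\bar j}}\le C\Delta u$. Being subharmonic and locally bounded, $u$ belongs to $W^{1,2}_{\loc}$. By mollification, \eqref{sub} remains true when $T$ is a continuous function with values in $\dual$.

\paragraph{Gaussian averages.}
Let $u\in C^{0,\alpha}_{\loc}(\Omega)$ be a solution and let $K\subset\Omega$ be compact. We multiply $u$ and $g$ by a smooth cut-off function equal to $1$ in a neighborhood $U$ of $K$, and we keep the same letters. Then $u\in C^{0,\alpha}\cap W^{1,2}(\C^n)$, $g\in C^{1,1}(\C^n)$, and the $u_{i\bar j}$ are finite measures. From now on, constants may depend on these data.

Let $\rho_s(y)=(\pi s)^{-n}e^{-\abs y^2/s}$. Given $(z,s)$, we denote by $\E$ the integral against $\rho_s(y)$. Inside $\E$, functions and measures such as $u$, $g$ and $u_{i\bar j}$ are evaluated at $z+y$. We write $\varphi_s(z)=\E[\varphi]$; a subscript $s$, $r$, $h$ or $\ell$ always denotes such an average. We have
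\begin{equation}\label{gauss}
\partial_s\varphi_s=\Delta\varphi_s,\qquad \E[y_j\varphi]=s\,\E[\varphi_{\bar j}],\qquad \E[\bar y_j\varphi]=s\,\E[\varphi_j].
\end{equation}

Let $\mu$ be a finite real measure, of total variation $\norm\mu$, that is nonnegative in $U$. Let $z\in K$ and $0<s\le s_0$, where $s_0<1$ is small. Splitting the integral at $\abs y^2=(n+7)s\abs{\log s}$, we get
\begin{equation}\label{tail}
\E\big[(1+\abs y/\sqrt s)^3\abs\mu\big]\le C\abs{\log s}^2\mu_s+C\norm\mu s^5 .
\end{equation}
In particular $\mu_s\ge-C\norm\mu s^5$. Moreover $\abs{u(z+y)-u_s(z)}\le Cs^{\alpha/2}(1+\abs y/\sqrt s)$. After decreasing $s_0$, we thus have $s_0^{\alpha/3}\le1/2$ and
\begin{equation}\label{cov}
2\abs{\E\big[(u-u_s(z))\mu\big]}\le s^{\alpha/3}\mu_s+C\norm\mu s^5 .
\end{equation}

Taking $\mu=L_Tu-g$ and recalling that $\tau\ge G(\Id)$, we obtain in $K$
\begin{equation}\label{sub s}
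L_Tu_s\ge g_s-C\tau s^5\ge g-C\tau s,\qquad\forall T\in\dual .
\end{equation}
By \eqref{sep}, if $s_0$ is small,
\begin{equation}\label{in cone}
\DDC u_s+s\Id\in\cone,\qquad F(\DDC u_s+s\Id)\ge1/C .
\end{equation}
Lemma \ref{lem alg}\ref{a2} then gives
\begin{equation}\label{growth}
\Delta u_s\le C\,(L_Tu_s+2\tau)^d,\qquad\forall T\in\dual .
\end{equation}

\subsection{A regularity criterion}

\begin{proposition}\label{prop crit}
Let $\overline{B_R(z_0)}\subset K$ with $R\le1$, and let $1-1/d<\gamma<1$. Assume that $u_s-u\le C_0s^\gamma$ in $\overline{B_R(z_0)}$ for all $0<s\le s_0$. Then $\Delta u\in L^\infty_{\loc}(B_R(z_0))$.
\end{proposition}

\begin{proof}
Set $\vartheta=1-d(1-\gamma)>0$, $p=2d\gamma/\vartheta$ and $\delta(z)=R-\abs{z-z_0}$. For $h>0$, consider
$$\sup\Big\{\delta(z)^p\,\frac{u_s(z)-u(z)-h}{s}\ \Big|\ z\in\overline{B_R(z_0)},\ 0<s\le s_0\Big\}.$$
It suffices to bound this number independently of $h$. Letting $h\to0$ and then $s\to0$ will give $0\le\Delta u\le C\delta^{-p}$.

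We may assume that the supremum is positive. It is then attained at some $(z_1,s_1)$, and we write it $\delta(z_1)^pN$. We may also assume that $N$ is large. Let $r=\delta(z_1)/(2p)$. Since $(1-\frac1{2p})^{-p}\le2$, we have
\begin{equation}\label{doubling}
u_s-u-h\le2Ns\quad\text{in }\overline{B_r(z_1)}\times(0,s_0].
\end{equation}

We now build a barrier. Let $\ell>0$ be small. Since $\rho_s\ge2^{-n}\rho_\ell$ for $\ell\le s\le2\ell$, we have in $B_R(z_0)$
$$2^{-n}\ell\,\Delta u_\ell\le u_{2\ell}-u+C\ell^5\le C\ell^\gamma .$$
By \eqref{in cone} and Lemma \ref{lem alg}, there is a constant $c_1>0$ such that
$$L_Tu_\ell\ge2e\tau\quad\forall T\in\dual,\qquad\text{where }e=c_1\ell^{(1-\gamma)(d-1)}=c_1\ell^{\gamma-\vartheta}.$$
The function $v=u-u_\ell+C_0\ell^\gamma+e\abs{z-z_1}^2$ satisfies $v\ge e\abs{z-z_1}^2$ and $v(z_1)\le C\ell^\gamma$. We fix $\ell$ by $\ell^\vartheta=c_2r^2$, where $c_2>0$ is a small constant. Then $v(z_1)\le er^2/8$, and $er^2$ is a fixed multiple of $r^{2\gamma/\vartheta}$.

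Consider
$$\Phi(z,s)=u_s-u-h-\tfrac12Ns-\sigma v,\qquad\sigma=\frac{2Ns}{er^2}.$$
It is positive at $(z_1,s_1)$. It is negative for $s$ near $0$, and also for $z\in\partial B_r(z_1)$ by \eqref{doubling}. It therefore has a positive maximum over $\overline{B_r(z_1)}\times(0,s_0]$ at some $(z,s)$ with $z\in B_r(z_1)$.

At this point $Ns\le2C_0s^\gamma$. Hence $\sigma\le C/(er^2)$ and, as $N$ is large, $s<s_0$. The condition $\partial_s\Phi=0$ gives $\Delta u_s\ge N/2$. Up to an additive constant, the function
$$\frac{u_s+\sigma(u_\ell-e\abs{\,\cdot-z_1}^2)}{1+\sigma}$$
touches $u$ from below at $z$. By \eqref{super}, there is $T\in\dual$ such that
$$L_Tu_s+\sigma e\tau\le(1+\sigma)g .$$
Since $\sigma e\ge2Ns$ and $N$ is large, \eqref{sub s} gives $L_Tu_s\ge g-\sigma e\tau/2$. Hence $\tau\le2g/e$. By \eqref{growth},
$$N\le C\big((1+\sigma)g+4g/e\big)^d\le C(er^2)^{-d}\le Cr^{-p}.$$
This is the required bound.
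\end{proof}

\begin{remark}
In particular, $\Sigma(u)=\emptyset$ if $u\in C^{1,\beta}_{\loc}$ with $\beta>1-2/d$. This is the threshold found in \cite{Urb88,DHHLSZ26,JLZ26} for Monge-Amp\`ere and $k$-Hessian equations. It is sharp for $\MA_k$ by \cite[Section 4.3]{AO21}.
\end{remark}

\subsection{Proof of Theorem \ref{main thm}}

\begin{enumerate}[1),wide,itemsep=1ex]
\item \textbf{Strategy of the proof.}

Assume that \eqref{max pp} fails. The mollifications of $w$ decrease to $w$, so we may suppose that $w$ is smooth. After adding $\theta\abs z^2$ with $\theta>0$ small, we may also suppose that
\begin{equation}\label{strict}
L_Tw\ge\theta\tau,\qquad\forall T\in\dual .
\end{equation}
Let $v=u-w$. After adding a constant to $w$, there are $a>0$ and an interior point $z_0$ of $K$ such that
$$z_0\in\Sigma(u),\qquad v(z_0)=\min_{\Sigma(u)\cap K}v=0,\qquad v\ge2a\ \text{ on }\Sigma(u)\cap\partial K .$$
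We will show that Proposition \ref{prop crit} applies near $z_0$, which is a contradiction.

Choose $\psi\in C^\infty(\R)$ with
$$\psi'>0,\qquad\psi''<0,\qquad1<\psi(0)<\frac d{d-1},\qquad\psi(a/2)\ge\frac2\alpha,$$
and then $a'>0$ with $\psi(-2a')>1$. Set $\gamma=1/\psi$ on $[-2a',\infty)$. Fix $0<\epsilon\le\alpha/3$ such that $\gamma\le1-2\epsilon$.

We replace $K$ by $K\cap\{v\ge-a'\}$. The point $z_0$ is still interior. The compact set $\partial K\cap\{v\le a\}$ does not meet $\Sigma(u)$.

\item \textbf{The auxiliary function.}

Let $h>0$ be small, and set
$$\Lambda=\log(1/h),\qquad\ell=\Lambda^{-8/\alpha},\qquad\chi(t)=\tfrac32t-\tfrac12\Lambda^2t^2 .$$
Constants will not depend on $h$. We have $\abs{u-u_\ell}\le C\Lambda^{-4}$ and $\abs{\nabla u_\ell}^2\le C/\ell$. For $\abs t\le\Lambda^{-3}$ we have $1\le\chi'(t)\le2$. Define
$$\tilde v=u_\ell-w+\chi(u-u_\ell),\qquad V=(u^2)_s-(u_s)^2,\qquad W=u_s+V,\qquad H=W-u .$$
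Then $\tilde v\to v$ uniformly in $K$ as $h\to0$. Moreover $V\ge0$ and $\abs H\le Cs^{\alpha/2}$. Let
$$M=\sup_{K\times(0,s_0]}\frac{H(z,s)-h}{s^{\gamma(\tilde v(z))}} .$$

We claim that, for every $\kappa>0$, we have $M\le h^{-\kappa}$ when $h$ is small. Taking $s=h$, this gives $u_h-u\le h+h^{\gamma(\tilde v)-\kappa}$. Since $\gamma(0)>1-1/d$, the hypothesis of Proposition \ref{prop crit} then holds in a small ball around $z_0$. It remains to prove the claim.

Suppose that $M>h^{-\kappa}$ along a sequence $h\to0$. The supremum is attained at some $(z_1,s_1)$. From now on, everything is evaluated at this point unless stated otherwise. We write $s=s_1$, $\gamma=\gamma(\tilde v(z_1))$ and
$$c=H-h=Ms^\gamma .$$
We have $h\le Cs^{\alpha/2}$ and $s\le c/M\le Ch^\kappa$. Hence $s<s_0$ and
\begin{equation}\label{sizes}
\Lambda/C\le\log(1/s)\le C\Lambda,\qquad s^{1-2\epsilon}\le c\le Cs^{\alpha/2}.
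\end{equation}

The quotient defining $M$ is bounded above on $\partial K\times(0,s_0]$. Indeed, where $v>a$ we have $\gamma(\tilde v)\le\alpha/2$. Near $\partial K\cap\{v\le a\}$ the Laplacian and the gradient of $u$ are bounded, so $H\le Cs$ on that set. Therefore $z_1$ is an interior point of $K$.

We write $X\preceq Y$ if $X\le\Lambda^CY$. By \eqref{sizes}, any positive power of $s$ is much smaller than any negative power of $\Lambda$.

\item \textbf{Estimate of the variance.}

At $z_1$ and for $r\le s_0$, we have
$$\partial_rV=2\,\E\abs{\nabla u}^2+2\,\E[(u-u_r(z_1))\Delta u].$$
The Gaussian Poincar\'e inequality reads $V\le2r\,\E\abs{\nabla u}^2$. With \eqref{cov}, this gives
$$\partial_rH\ge\tfrac12\Delta u_r-C,\qquad\partial_r(V/r)\ge-r^{\alpha/3-1}\Delta u_r-C .$$
By the definition of $M$, we have $H(z_1,r)-H(z_1,s)\le Mr^\gamma$. An integration by parts yields
$$\frac Vs\le C+2\int_s^{s_0}r^{\alpha/3-1}\partial_rH\,dr\le CM\Big(1+\int_s^{s_0}r^{\gamma+\epsilon-2}dr\Big)\le CMs^{\gamma+\epsilon-1}.$$
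In other words,
\begin{equation}\label{V small}
V\le Cs^\epsilon c .
\end{equation}

We denote the operator $s\partial_s$ by a dot. Write
\begin{equation}\label{V double}
V=\frac12\iint\big(u(z+y)-u(z+y')\big)^2\rho_s(y)\rho_s(y')\,dy\,dy' .
\end{equation}
Each dot multiplies the integrand by a polynomial in $(\abs y^2+\abs{y'}^2)/s$. Splitting the integral as in \eqref{tail}, we get for any fixed such polynomial $P$
\begin{equation}\label{V weight}
\iint\big(u(z_1+y)-u(z_1+y')\big)^2\abs P\rho_s(y)\rho_s(y')\,dy\,dy'\preceq V+s^5\preceq s^\epsilon c .
\end{equation}
In particular $|\dot V|+|\ddot V|\preceq s^\epsilon c$. Maximality in $s$ gives $\dot H=\gamma c$, that is, $s\Delta u_s=\gamma c-\dot V$. Hence
\begin{equation}\label{Lap}
c/C\le s\Delta u_s\le Cc .
\end{equation}

\item \textbf{Choice of the linearized operator.}

For $(z,s)$ near $(z_1,s_1)$, define $\varphi(z,s)$ by
\begin{equation}\label{implicit}
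\varphi+Ms^{\gamma(\hat v)}=W-h,\qquad\hat v=u_\ell-w+\chi(\varphi-u_\ell),\qquad\varphi(z_1,s_1)=u(z_1).
\end{equation}
The derivative of the left-hand side with respect to $\varphi$ is at least $1$. Thus $\varphi$ is well defined and smooth. By the definition of $M$, we have $\varphi(z,s)\le u(z)$. In particular $\dot\varphi=0$ and $\ddot\varphi\le0$ at $(z_1,s_1)$.

For $\eta\in\C^n$ and a smooth real function $\Phi(z,s)$, set
$$\Phi^\eta(z)=\Phi\big(z,s_1e^{2\real\eta^*(z-z_1)}\big).$$
At $z_1$, the complex Hessian of $\Phi^\eta$ has entries
\begin{equation}\label{tilt}
\Phi_{i\bar j}+\bar\eta_i\dot\Phi_{\bar j}+\eta_j\dot\Phi_i+\bar\eta_i\eta_j\ddot\Phi .
\end{equation}
Take $\Phi=\varphi-s_1\log^2(s/s_1)$, for which $\ddot\Phi<0$. By completing the square, we find $\eta_0$ for which the matrix \eqref{tilt} dominates those given by all other $\eta$. The function $\Phi^{\eta_0}$ touches $u$ from below at $z_1$. By \eqref{super}, there is a single $T\in\dual$ such that
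\begin{equation}\label{choice T}
L_T\varphi^\eta\le g+2s\abs\eta_T^2,\qquad\forall\eta\in\C^n .
\end{equation}
We fix this $T$. For every $\Phi$, formula \eqref{tilt} gives
\begin{equation}\label{tilt L}
L_T\Phi^\eta=L_T\Phi+2\real\partial_{T\eta}\dot\Phi+\abs\eta_T^2\ddot\Phi .
\end{equation}

\item \textbf{Upper bound for $L_TW^\eta$.}

Let $\abs\eta\preceq1$. In this step all functions are restricted to the graph $s=s_1e^{2\real\eta^*(z-z_1)}$, and we drop the superscript $\eta$. Set $p=-\log s/\psi(\hat v)$. Then $W=\varphi+h+Me^{-p}$ by \eqref{implicit}, and $\Lambda/C\le p\le C\Lambda$. Let
$$X=\nabla(u_\ell-w),\qquad Z=\nabla(\varphi-u_\ell).$$
We have $\nabla\hat v=X+\chi'Z$. Since $\nabla\log s=\eta$,
$$\psi\nabla p=-\eta-p\psi'(X+\chi'Z).$$
The function $p\,\psi(\hat v)=-\log s$ is pluriharmonic. Therefore
\begin{align*}
\frac1cL_T(Me^{-p})
&=\abs{\nabla p}_T^2+\frac{2\psi'}\psi\real\big((\nabla\hat v)^*T\nabla p\big)+\frac p\psi\big(\psi'L_T\hat v+\psi''\abs{\nabla\hat v}_T^2\big)\\
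&\le2\abs{\nabla p}_T^2+\frac{p\psi'}\psi L_T\hat v,
\end{align*}
because $\psi''\le-1/C$ and $p$ is large. Using \eqref{sub s} for $u_\ell$, then \eqref{strict}, \eqref{choice T} and $1\le\chi'\le2$, we get
$$L_T\hat v=(1-\chi')L_Tu_\ell-L_Tw+\chi'L_T\varphi-\Lambda^2\abs Z_T^2\le2g-\tfrac12\theta\tau-\Lambda^2\abs Z_T^2 .$$
We also have
$$2\abs{\nabla p}_T^2\le4\abs{\eta+p\psi'X}_T^2+C\Lambda^2\abs Z_T^2 .$$
Since $p\psi'/\psi\ge\Lambda/C$, the terms in $Z$ have a nonpositive sum. We conclude that
\begin{equation}\label{upper}
L_TW^\eta\le g+2s\abs\eta_T^2+4c\abs{\eta+p\psi'X}_T^2+c\,\frac{p\psi'}\psi\Big(2g-\frac12\theta\tau\Big).
\end{equation}
The values of $p$, $\psi$, $\psi'$ and $X$ at $z_1$ do not depend on $\eta$.

\item \textbf{The choice $\eta=0$.}

Since $\abs X^2\le C/\ell\preceq1$ and $g\le C\tau$, inequality \eqref{upper} gives $L_TW-g\preceq c\tau$. Let
$$\mu=L_Tu-g,\qquad Q=\E\abs{\nabla u-\nabla u_s(z_1)}_T^2 .$$
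Then $L_Tu_s=g+\mu_s+O(s)$ and
$$L_TV=2Q+2\,\E[(u-u_s(z_1))\mu]+2\,\E[(u-u_s(z_1))g].$$
The last term is $O(\sqrt{sV})$. By \eqref{cov}, \eqref{sizes} and \eqref{V small},
$$L_TV\ge2Q-s^{\alpha/3}\mu_s-Cs^\epsilon c\tau .$$
We add these relations and recall that $\mu_s\ge-C\tau s^5$. This gives
\begin{equation}\label{Q}
\abs{\mu_s}+Q\preceq c\tau,\qquad\text{and then}\qquad-L_TV\preceq s^\epsilon c\tau .
\end{equation}
In particular $L_Tu_s\le C\tau$. On the other hand, $\Delta u_s\ge s^{-2\epsilon}/C$ by \eqref{sizes} and \eqref{Lap}. It follows from \eqref{growth} that $\tau\to\infty$ as $h\to0$.

\item \textbf{The second choice of $\eta$.}

Let $\Pi$ be the spectral projection of $T$ for the eigenvalues that are at least $\ell\Lambda^{-2}\tau$. We now take
$$\eta=-p\psi'\,\Pi X .$$
Then $\abs\eta\preceq1$ and $\abs{\eta+p\psi'X}_T^2\le C\tau$. Moreover,
\begin{equation}\label{range}
\eta=T^{1/2}\xi\quad\text{for some $\xi$ with }\abs\xi\preceq\tau^{-1/2}.
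\end{equation}
Since $\tau\to\infty$ and $\Lambda\to\infty$, the last term in \eqref{upper} is negative and dominates the two terms before it. Thus
\begin{equation}\label{upper final}
L_TW^\eta\le g-\Lambda c\tau/C .
\end{equation}

\item \textbf{Lower bound for $L_TW^\eta$.}

We start with $V$. Differentiating \eqref{V double}, and using the Cauchy-Schwarz inequality and \eqref{V weight}, we get
$$|\partial_{T\eta}\dot V|\preceq\abs\eta_T\sqrt{s^\epsilon c\,Q}.$$
By \eqref{tilt L} and \eqref{Q}, it follows that
\begin{equation}\label{lower V}
-L_TV^\eta\preceq s^{\epsilon/2}c\tau .
\end{equation}

We turn to $u_s$. This is where unitary invariance is used. For $y\in\C^n$, the matrix $R=y\eta^*-\eta y^*$ is skew-Hermitian. Hence
$$T(y)=e^{R}\,T\,e^{-R}\in\dual .$$
We apply \eqref{sub} with the variable matrix $T(y)$, and integrate against $\abs{1+\eta^*y}^2\rho_s(y)$. Setting $P(y)=\abs{1+\eta^*y}^2T(y)$ and using $g\in C^{1,1}$, we obtain
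\begin{equation}\label{rotated}
g-\E\big[L_{P(y)}u\big]\preceq s\tau\le s^{2\epsilon}c\tau .
\end{equation}
By Taylor's formula, $P=T+P_1+P_2+P_3$, where $\norm{P_3(y)}\preceq\tau\abs y^3$ for all $y$ and
\begin{align*}
P_1&=y(T\eta)^*+(T\eta)y^*-(Ty)\eta^*-\eta(Ty)^*+2\real(\eta^*y)\,T,\\
P_2&=RTR^*+\tfrac12(R^2T+TR^2)+2\real(\eta^*y)(RT-TR)+\abs{\eta^*y}^2T .
\end{align*}
We treat these three terms in turn.

\emph{First order.} By \eqref{gauss},
$$\E\big[L_{(Ty)\eta^*}u\big]=s\sum_j\bar\eta_j(L_Tu_s)_{\bar j}=\E\big[(\eta^*y)L_Tu\big].$$
So the contributions of the last three terms of $P_1$ cancel exactly. The first two terms give
$$\E[L_{P_1}u]=2s\real\partial_{T\eta}\Delta u_s=2\real\partial_{T\eta}\dot u_s .$$

\emph{Second order.} The expansion of $RTR^*$ contains the term $\abs\eta_T^2\,yy^*$. By \eqref{gauss},
$$\E[L_{yy^*}u]=s\Delta u_s+s^2\Delta^2u_s=\ddot u_s .$$
The three other terms of $RTR^*$ begin with $\eta$ or end with $\eta^*$. All the remaining terms of $P_2$ begin or end with $T$. By \eqref{range}, the matrix $P_2-\abs\eta_T^2yy^*$ is therefore a sum of terms of the form $T^{1/2}S(y)$ and of adjoints of such terms. Here the entries of $S$ are homogeneous quadratic polynomials in $(y,\bar y)$, with coefficients $\preceq\sqrt\tau$.

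Let $Y_a=\sum_i(T^{1/2})_{ia}\,\partial/\partial z_i$, so that $\sum_a\E\abs{Y_au-Y_au_s(z_1)}^2=Q$. Then
$$\E\big[L_{T^{1/2}S}u\big]=\sum_{a,j}\E\big[S_{aj}\,(Y_au-Y_au_s(z_1))_{\bar j}\big].$$
We integrate by parts. The derivatives of $S_{aj}\rho_s$ are $\preceq\sqrt\tau(\abs y+\abs y^3/s)\rho_s$. By the Cauchy-Schwarz inequality, \eqref{Q} and \eqref{sizes},
$$\abs{\E\big[L_{T^{1/2}S}u\big]}\preceq\sqrt{\tau sQ}\preceq\tau\sqrt{sc}\le s^\epsilon c\tau .$$
The adjoint terms give the complex conjugates of such expressions.

\emph{Remainder.} We have $\abs{u_{i\bar j}}\le C\Delta u$ in $U$. By \eqref{tail} and \eqref{Lap},
$$\abs{\E[L_{P_3}u]}\preceq\tau(s^{3/2}\Delta u_s+s^5)\preceq s^{1/2}c\tau .$$

Comparing with \eqref{tilt L}, we have shown that $\abs{\E[L_{P(y)}u]-L_T(u_s)^\eta}\preceq s^\epsilon c\tau$. Together with \eqref{lower V} and \eqref{rotated}, this yields
$$L_TW^\eta\ge g-\Lambda^Cs^{\epsilon/2}c\tau .$$
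For small $h$ this contradicts \eqref{upper final}. The claim of step 2 is proved, and so is the theorem.\qed
\end{enumerate}

\subsection{Proofs of the corollaries}

We will use the following case of Savin's theorem \cite[Theorem 1.1]{Sav07}. Let $\mathcal F(A,x)$ be smooth, degenerate elliptic, uniformly elliptic for $A$ near $0$, and such that $\mathcal F(0,x)=0$. Then every viscosity solution to $\mathcal F(\DDR v,x)=0$ in a ball, with small enough $L^\infty$ norm, has $C^2$ norm at most $1$ in the ball of half the radius.

\begin{proof}[Proof of Corollary \ref{cor contact}]
\ref{c1} Since $u$ is admissible, $u\le\hat u_D$. Assume that $u(z)<\hat u_D(z)$. Then $w(z)-u(z)=\epsilon>0$ for some $w$ as in the definition of $\hat u_D$. Choose a compact set $K\subset D$ whose interior contains the compact set $\{w-u\ge\epsilon/2\}$. On $\partial K$ we have $w-u<\epsilon/2$. By \eqref{max pp}, $z\notin\Sigma(u)$.

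Conversely, let $z\in D\setminus\Sigma(u)$. By Lemma \ref{lem alg}, there is $e>0$ such that $\DDC u-e\Id\in\cone$ almost everywhere near $z$. Adding to $u$ a small bump function centered at $z$ therefore gives an admissible function. Hence $\hat u_D(z)>u(z)$.

\ref{c2} By the strong maximum principle, $u<0$ in $\Omega$. Apply \eqref{max pp} with $w=0$ and $K=\{u\le-\epsilon\}$. This shows that $\Sigma(u)$ does not meet $\{u<-\epsilon\}$, for any $\epsilon>0$.

\ref{c3} If the estimate fails, there are such solutions $u^j$ and points $z^j$ with $u^j(z^j)\le-\delta$ and $\norm{\DDR u^j(z^j)}\to\infty$. Along a subsequence, $u^j\to u^\infty$ uniformly and $z^j\to z^\infty$. The limit $u^\infty$ is a H\"older continuous solution in $\{u^\infty<0\}$. This set contains $z^\infty$, and $u^\infty$ is smooth there by \ref{c2}.

For $A\in\Herm^n$, let $\mathcal G(A)$ be the unique $t\in\R$ such that $A-t\Id\in\cone$ and $F(A-t\Id)=1$. The function $\mathcal G$ is smooth and locally uniformly elliptic, and the equation reads $\mathcal G(\DDC u)=0$. Thus $v=u^j-u^\infty$ solves $\mathcal G(\DDC v+\DDC u^\infty)=0$ in a fixed ball around $z^\infty$. For large $j$, Savin's theorem bounds $\DDR u^j(z^j)$, a contradiction.
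\end{proof}

The next argument is a variant of the usual contact argument for sets of bounded mean curvature in the viscosity sense; see \cite{Whi16} for this notion.

\begin{proof}[Proof of Corollary \ref{cor size}]
Assume that $\mathcal H^{2m}(\Sigma(u))=0$ and that $z_0\in\Sigma(u)$. Take $B_r(z_0)\subset\subset\Omega$ and set $S=\Sigma(u)\cap\overline{B_r(z_0)}$. We identify $\C^n$ with $\R^{2n}$. The function
$$\phi(y)=\max_{x\in S}\big(x\cdot y-\abs x^2/2\big)$$
is convex, hence twice differentiable almost everywhere. Where it exists, its real gradient $D\phi(y)$ is the point of $S$ nearest to $y$.

The rank of $\DDR\phi$ is less than $2m$ almost everywhere. Otherwise, on a set of positive measure, $D\phi$ would coincide with a $C^1$ map of rank at least $2m$. The image of that set would have positive $\mathcal H^{2m}$ measure, although it lies in $S$.

Choose $y\in B_{r/3}(z_0)$ where this rank is less than $2m$. Then $x=D\phi(y)\in B_r(z_0)$. Let $P$ be the orthogonal projection onto $\ker\DDR\phi(y)$, and let $L>0$. If $x+\xi\in S$, then
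$$(x+\xi)\cdot(y+LP\xi)-\tfrac12\abs{x+\xi}^2\le\phi(y+LP\xi)=\phi(y)+L\,x\cdot P\xi+o(\abs\xi^2).$$
Since $\phi(y)=x\cdot y-\abs x^2/2$, it follows that
$$w(x+\xi)=\xi\cdot(y-x)+L\abs{P\xi}^2-\abs\xi^2$$
has a strict local maximum on $\Sigma(u)$ at $x$.

The complex Hessian of $\abs{P\xi}^2$ is nonnegative. Its kernel has the dimension of the largest complex subspace of $\ker P$, which is at most $m-1$. It therefore belongs to $\cone$, and $w$ is admissible for large $L$. Now apply \eqref{max pp} to $tw$ on a small closed ball centered at $x$. Letting $t\to\infty$ gives a contradiction.
\end{proof}

\section{Application to Hessian equations}\label{sect examples}

Assumptions \ref{hyp dom}--\ref{hyp det} are verified in \cite[Section 3]{AO21} for the first three operators below.

\begin{itemize}
\item \textbf{The complex Monge-Amp\`ere equation.} Here $\hat F=\lambda_1\cdots\lambda_n$, $d=n$ and $m=1$.

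\item \textbf{The complex $k$-Hessian equation}, $2\le k\le n$. Here $\hat F$ is the elementary symmetric polynomial $\sigma_k$, $d=k$ and $m=n-k+1$. For these first two equations our results should be compared with \cite{CHS26,HS26,JLZ26,New26}, and we claim no priority in these cases.

\item \textbf{The complex $k$-Monge-Amp\`ere equation}, $1\le k\le n-1$. Here $\hat F=\MA_k$, and $\Gamma$ is the set where all the factors in \eqref{MAk} are positive. We have $d=\binom nk$ and $m=k$. The admissible functions are the $k$-plurisubharmonic functions.

\item \textbf{Products.} If $(\hat F_1,\Gamma')$ and $(\hat F_2,\Gamma'')$ satisfy the assumptions, so does $(\hat F_1\hat F_2,\Gamma'\cap\Gamma'')$. Indeed, a weighted geometric mean of positive concave functions is concave.
\end{itemize}

\section{Additional properties for the $\MA_k$-equation}\label{sect MAk}

In this section we prove Theorem \ref{thm example}. As in the constructions of Pogorelov \cite{Pog78} and Mooney \cite{Moo15}, we force singularities by means of a singular subsolution. The new point is that, for $k\ge2$, the resulting solution can be singular along a whole real hyperplane.

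Let $2\le k\le n-1$ and $F=\MA_k\circ\lambda$. Then $b=\binom{n-1}{k-1}\ge2$, and so
$$\beta=\frac{2b}{b+1}\in(1,2).$$
We write $z=(z',z'',z_n)\in\C^k\times\C^{n-k-1}\times\C$ and $x=\real z_n$. The variable $z''$ is absent if $k=n-1$.

We use two facts from \cite[Section 6]{HL09} about the equation $F(\DDC u)=1$. The comparison principle holds in every bounded open set. The Dirichlet problem in a ball has a solution, continuous up to the boundary, for all continuous boundary data.

\subsection{A singular subsolution}

\begin{lemma}\label{lem sub}
Let $q=\abs x^\beta+\abs{z''}^2$. There are a constant $C_1$ and a viscosity subsolution $\underline u$ to $F(\DDC u)=1$ in $B_2$ such that $0\le\underline u\le C_1q$.
\end{lemma}

\begin{proof}
Where $x\ne0$, we have
$$\DDC q=\diag\big(0,\ \Id,\ \tfrac14\beta(\beta-1)\abs x^{\beta-2}\big),\qquad(q_iq_{\bar j})\le\frac\beta{\beta-1}\,q\,\DDC q .$$
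Let $\phi=1+\epsilon\abs{z'}^2$ and $t=(\beta-1)/(2\beta)$. By the Cauchy-Schwarz inequality,
$$(\phi_iq_{\bar j}+q_i\phi_{\bar j})\ge-\frac tq(q_iq_{\bar j})-\frac qt(\phi_i\phi_{\bar j}).$$
Taking $\epsilon=t/8$, we get in $B_2\setminus\{x=0\}$
$$\DDC(\phi q)\ge\tfrac12\DDC q+\tfrac12q\,\DDC\phi\ge C^{-1}\diag\big(\abs x^\beta\Id,\ \Id,\ \abs x^{\beta-2}\big).$$

Consider the factors of $\MA_k$ for the last matrix. The factor with indices $1,\dots,k$ is at least $\abs x^\beta/C$. The $b$ factors that contain the index $n$ are at least $\abs x^{\beta-2}/C$. Every other factor contains an index of $z''$, so it is at least $1/C$. Since $\beta+b(\beta-2)=0$, we obtain $F(\DDC(\phi q))\ge1/C$.

A large multiple $\underline u$ of $\phi q$ is thus a classical subsolution where $x\ne0$. As $\beta<2$, no $C^2$ function touches it from above on $\{x=0\}$.
\end{proof}

\begin{lemma}\label{lem dir}
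Let $E\subset[-1/2,1/2]$, and let $p\in C^1([-1,1])$ be convex with
\begin{equation}\label{p growth}
p(x)\ge p(x_0)+p'(x_0)(x-x_0)+\tfrac12\abs{x-x_0}^\beta,\qquad\forall x_0\in E,\ \forall x\in[-1,1].
\end{equation}
Let $H=2C_1(p(x)+\abs{z''}^2)$, and let $u$ solve $F(\DDC u)=1$ in $B_1$ with $u=H$ on $\partial B_1$. Then $u$ is Lipschitz. Moreover, $u=H$ on $B_1\cap\{x\in E\}$, and this set is contained in $\Sigma(u)$.
\end{lemma}

\begin{proof}
A matrix in $\cone$ has positive trace on every complex $k$-plane. Since $H$ does not depend on $z'$, it is a supersolution. Since $H$ is convex, $H+\abs z^2-1$ is a subsolution. Hence
$$H+\abs z^2-1\le u\le H .$$
For $a\in\C^n$, it follows that $\abs{u(\cdot+a)-u}\le C\abs a$ on the boundary of $B_1\cap(B_1-a)$. By comparison, the same holds inside. So $u$ is Lipschitz.

Let $z^0\in B_1\cap\{x\in E\}$, and let $A$ be the affine function tangent to $H$ at $z^0$. By \eqref{p growth} and Lemma \ref{lem sub},
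$$A+\underline u(\cdot-z^0)\le A+C_1q(\cdot-z^0)\le H\quad\text{in }\overline{B_1}.$$
The left-hand side is a subsolution, so it lies below $u$. Evaluating at $z^0$ gives $u(z^0)=H(z^0)$.

In particular, $u$ is constant in the $z'$ directions through $z^0$. If $z^0\notin\Sigma(u)$, then $u$ is smooth near $z^0$, and $\DDC u(z^0)\in\cone$ has zero trace on $\C^k\times\{0\}$. This is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm example}}

\begin{proof}[Proof of \ref{e1}]
Let $E\subset[-1/2,1/2]$ be the symmetric Cantor set whose $j$-th generation, $j\ge0$, consists of $2^j$ intervals of length
$$l_j=\big(2^{-j}(j+1)^{-2}\big)^{1/(\beta-1)} .$$
This is possible because $l_{j+1}/l_j\le2^{-1/(\beta-1)}<1/2$. The Hausdorff dimension of $E$ is
$$\lim_{j\to\infty}\frac{j\log2}{\log(1/l_j)}=\beta-1 .$$
At step $j$ we remove $2^j$ intervals of length at most $l_j$. Therefore
$$\int_{-1}^1\dist(x,E)^{\beta-2}dx\le C+C\sum_j2^jl_j^{\beta-1}<\infty .$$
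We can thus choose $p\in C^1([-1,1])$ with $p''=\dist(\cdot,E)^{\beta-2}$. For $x_0\in E$ we have $p''\ge\abs{x-x_0}^{\beta-2}$. Since $\beta(\beta-1)<2$, this implies \eqref{p growth}.

By Lemma \ref{lem dir}, the singular set of the corresponding solution contains $B_1\cap\{x\in E\}$. The dimension of this set is
$$(2n-1)+(\beta-1)=2n-\frac2{b+1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of \ref{e2}]
Take $E=\{0\}$, $p_1=\abs x^\beta$ and $p_2=\abs x^\beta+\max(x,0)^2$. Let $u_1$ and $u_2$ be the solutions given by Lemma \ref{lem dir}. They are distinct because their boundary values are, and $u_1\le u_2$ by comparison.

Both are equal to $2C_1\abs{z''}^2$ on $B_1\cap\{x=0\}$. They therefore agree on the whole boundary of the half ball $B_1\cap\{x<0\}$. By comparison, they coincide in that half ball.
\end{proof}

\end{document}
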